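# A freezing transition in the disentanglement force and friction of a pulled polymer chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines when a chain pulled at speed $v$ through $N$ randomly oriented, thermally activated entanglements has a typical disentanglement force. Blumenfeld's model is treated for the whole chain, keeping the tension that each entanglement passes to the next, with Hookean, freely jointed or worm-like elasticity. For large $N$ there is a sharp transition at an explicit temperature $T_0$, which depends logarithmically on $N$ and $v$. Above $T_0$ the force is deterministic. Below $T_0$ it has a Fréchet distribution, of index 1, 2 or 3/2 for the three kinds of chain. The time-averaged friction of a Hookean chain loses its typical value at $T_0$. That of a finitely extensible chain has a typical value on both sides, but changes from Newtonian to solid-like.

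---

The Rouse and tube models assign a single friction coefficient to a polymer chain [1]. Blumenfeld [2,3] questioned this at low temperatures. In his model a chain must slide around a succession of randomly oriented entanglement points (EPs), each with an energy barrier $E_b$. Ref. [3] gives a temperature-dependent force distribution for one EP and reads a crossover temperature $0.4E_b/k_B$ from its numerically computed width. It then argues that the chain friction has no typical value below that temperature. However, the tension drops only partly when an EP gives way, so the forces along a chain are not independent samples of the one-EP distribution. Two questions therefore remain: (1) what is the force distribution for the whole chain, and below what temperature do its fluctuations survive? (2) do they survive in the time-averaged friction?

Later work covers parts of this problem. The theory of activated rupture of a single bond [4] has been extended to disordered bonds [5], and chains with hidden length have been modelled kinetically [6]. Pullout simulations show a quasi-static adhesion threshold and an apparent glass transition [7]. The closest analytical work is that of Le Doussal and Wiese [8], who used extreme value statistics to solve the motion of a particle dragged through random thresholds. Their solution is for zero temperature and a spring of fixed stiffness, and it needs a threshold density that decays faster than $f^{-2}$. Here the temperature is finite, the spring lengthens and may be nonlinear, and the threshold density has exactly the tail $f^{-2}$.

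This Letter answers both questions for long chains. I obtain a necessary and sufficient condition for the force to have a typical value, and its limiting distribution on both sides of the transition. I then derive the friction. The conjecture of ref. [3] about friction turns out to hold for Hookean chains, with a different $T_0$, and to fail for finitely extensible ones.

We begin with the model. The EPs $j=1,\dots,N$ are separated by strands of contour length $\ell$, and only the first surviving EP bears the load. A tension $f$ acts on it with component $fc_j$, where the $c_j=\cos\theta_j\in(0,1]$ are independent. Their common density is continuous at $c=0$, where it equals $\rho>0$. The uniform angles of ref. [3] give $\rho=2/\pi$. Scission is considered later.

Let $a$ be the Kuhn length, $\beta=1/k_BT$ and $f_0=E_b/a$. An EP slides immediately if $fc_j\ge f_0$, and otherwise at the rate $\nu e^{-\beta(E_b-afc_j)}$. The attempt frequency $\nu$, absent from ref. [3], is needed to make the Boltzmann factor a rate [4]. Put
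$$g=\beta af,\qquad b=\beta E_b,\qquad \tau=e^b/\nu,\qquad s=t/\tau,\qquad \delta=\ell/v\tau .$$
While EP $j$ is loaded, $j$ strands share the displacement $vt$. The force $g_j(s)$ on it therefore solves
$$s=j\delta\,\lambda(g_j), \tag{1}$$
where $\lambda$ is the extension per unit contour length. If there is no solution, set $g_j=\infty$. Two classes of chain are considered:
$$\lambda=g/3\quad\text{(Hookean)},\qquad 1-\lambda\simeq Bg^{-\alpha}\ \text{ as } g\to\infty\quad\text{(finitely extensible)}. \tag{2}$$
In the second class $0<\alpha\le1$, and $\lambda$ is continuous and strictly increasing from $\lambda(0)=0$. The freely jointed chain has $(\alpha,B)=(1,1)$, and the worm-like chain [9] has $(\alpha,B)=(1/2,2^{-1/2})$.

Let $r(x)=e^x$ for $x<b$ and $r(x)=\infty$ otherwise. With independent unit exponential variables $X_j$ and $s_0=0$, the release times are
$$s_j=\inf\Big\{s\ge s_{j-1}:\int_{s_{j-1}}^{s}r\big(c_jg_j(u)\big)\,du\ge X_j\Big\}. \tag{3}$$
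The disentanglement force of EP $j$ is $\phi_j=g_j(s_j)$.

All limits are taken as $N\to\infty$ with $\ell\nu/v\ge1$, $\delta\to0$ and $b=o(N)$, so that $b\to\infty$. The condition $\delta\to0$ means that pulling is faster than unforced sliding. I write $\simeq$ when a ratio tends to 1, and $\asymp$ when it stays between positive constants. The constants $C,C'>0$ do not depend on $N$. A random quantity has a *typical value* if its ratio to some deterministic sequence tends to 1 in probability.

Define an exponent $p$ and a force scale $G$ by
$$p=1,\quad G=\frac{\rho N}{2}\quad\text{(Hookean)},\qquad p=1+\alpha,\quad G^p=\frac{\rho NB\alpha}{p}\quad\text{(finitely extensible)}. \tag{4}$$
The transition temperature, and the distance $L$ from it, are
$$k_BT_0=\frac{E_b}{\ln[\ell\nu G\lambda(G)/\rho v]},\qquad L=\beta E_b\Big(1-\frac{T}{T_0}\Big). \tag{5}$$
It is also convenient to use $D=e^{-L}=\delta G\lambda(G)/\rho$. The main result has three parts.

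(i) Above $T_0$, meaning $L\to-\infty$,
$$\phi_N/\bar g\to1\ \text{ in probability},\qquad\text{where }\ \bar g\lambda(\bar g)=\rho/\delta . \tag{6}$$

(ii) If $L$ has a finite limit, $\phi_N$ has no typical value.

(iii) Below $T_0$, meaning $L\to+\infty$, for every $y>0$,
$$P\big(\phi_N\le y\,GL^{1/p}\big)\to\exp(-y^{-p}). \tag{7}$$

Passing to subsequences shows that a typical force exists *if and only if* $L\to-\infty$. For fixed $\ell\nu/v$, every fixed ratio $T/T_0\ne1$ falls under (i) or (iii).

The derivation compares eq. (3) with the waiting time at constant force, $w_j(g)=X_j/r(c_jg)$. The rate never decreases while an EP is loaded. Hence, for any $s$,
$$s_j\le\max(s_{j-1},s)+w_j\big(g_j(s)\big), \tag{8a}$$
$$s_j-s_{j-1}\ge w_j\big(g_j(s)\big)\quad\text{if } s_j\le s. \tag{8b}$$

As $g\to\infty$, the mean waiting time is $m(g)=\langle e^{-cg};\,cg<b\rangle\simeq\rho/g$. When $\ln(2+q)/g\to0$ we also have, uniformly,
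$$\psi(q,g)\equiv1-\langle e^{-qw(g)}\rangle=\Big\langle\frac{q}{q+e^{cg}};\,cg<b\Big\rangle\simeq\frac{\rho}{g}\ln\frac{1+q}{1+qe^{-b}} . \tag{9}$$
Indeed, a constant density $\rho$ on the half-line gives the last expression exactly, and it is at least $C'\min(q,1)/g$. The range $c>\eta$ contributes at most $Cqe^{-\eta g}$, which is negligible. On $c<\eta$ the density is arbitrarily close to $\rho$ for small $\eta$. Moreover, $P(c<x)\le Cx$ for all $x$ and the integrand decreases in $c$, so $\psi\le C\ln(1+q)/g$ for all $q$ and $g$.

The memory of earlier EPs can be controlled by the method that Lindley and Kingman devised for queues [10]. It uses the maximal inequality: a non-negative supermartingale starting at $Z_0$ reaches a level $z$ with probability at most $Z_0/z$. Fix a force $g'$ and write $\Delta=\delta\lambda(g')$ and $w_j=w_j(g')$. For every $n$ and $q>0$,
$$P(\phi_n\le g)\le e^{-qn\delta[\lambda(g')-\lambda(g)]}\qquad\text{if } g<g'\text{ and }\langle e^{-q(w-\Delta)}\rangle\le1, \tag{10a}$$
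$$P(\phi_n\ge g)\le e^{q\Delta-qn\delta[\lambda(g)-\lambda(g')]}\qquad\text{if } g>g'\text{ and }\langle e^{q(w-\Delta)}\rangle\le1. \tag{10b}$$

To prove (10a), suppose $\phi_n\le g$, and let $k<n$ be the last index with $s_k\ge k\Delta$. It exists because $s_0=0$. Inequality (8b) applies with $s=j\Delta$ for $k<j\le n$, and gives
$$\sum_{j=k+1}^n(w_j-\Delta)\le s_n-n\Delta\le-n\delta[\lambda(g')-\lambda(g)].$$
To prove (10b), iterate (8a) with $s=j\Delta$ to get
$$s_n\le(n+1)\Delta+\max_{1\le k\le n}\sum_{j=k}^n(w_j-\Delta).$$
In each case the sums, read backwards from $n$, form a random walk. The maximal inequality applied to the exponential of this walk gives the bound.

The natural time scale is the loading time $h(g)$, defined as $N\delta g/3$ for a Hookean chain and $N\delta[1-\lambda(g)]$ for a finitely extensible one. For fixed $\kappa\neq1$ and large $g$ we have $N\delta|\lambda(\kappa g)-\lambda(g)|\asymp h(g)$. By eq. (4),
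$$h(g)=2D\,\frac gG\quad\text{(Hookean)},\qquad h(g)\simeq\frac p\alpha\,D\Big(\frac Gg\Big)^{\alpha}\quad\text{(finitely extensible)}. \tag{11}$$
Thus $T_0$ is the temperature at which the loading time at force $G$ is comparable to the unforced sliding time.

Consider case (i), in which $D\to\infty$. Since $\delta\to0$, we have $\bar g\to\infty$. For a Hookean chain $\bar g=G/\sqrt D$ and $h(\bar g)=2\sqrt D$. For a finitely extensible chain $\bar g\simeq G/D$ and $h(\bar g)\asymp D^p$. In both cases $h(\bar g)\to\infty$.

Given $c$, the variable $w$ is exponential with mean at most 1. Therefore
$$\langle e^{-qw}\rangle\le e^{-qm/(1+q)},\qquad \langle e^{qw}\rangle\le e^{qm/(1-q)}\quad(q<1).$$
We may thus take $q=m/\Delta-1$ in (10a) and $q=1-m/\Delta$ in (10b), whenever these are positive. Choose $g'=(1\mp\eta)\bar g$ and $g=(1\mp2\eta)\bar g$ with $\eta$ small and fixed. Then $m(g')/\Delta\simeq\bar g\lambda(\bar g)/g'\lambda(g')$, so $q$ has a positive limit, while $\Delta\to0$. It follows that for all $n\le N$,
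$$P\big(|\phi_n/\bar g-1|\ge2\eta\big)\le C\exp\big[-C'h(\bar g)\,n/N\big]. \tag{12}$$
This proves (i).

Cases (ii) and (iii) can be treated together. Put $\Lambda=1$ in case (ii) and $\Lambda=L$ in case (iii), and let
$$g=yG\Lambda^{1/p},\qquad s=N\delta\lambda(g).$$
The event $\phi_N\le g$ is the event $s_N\le s$. Since $L\le b=o(N)$, we have $g/\Lambda\to\infty$. Define
$$S(g)=\sum_{j=1}^Nw_j\big(g_j(s)\big),$$
the total waiting time if the pulled end were held at its position at time $s$. Its terms are independent, and its distribution is governed by
$$\sigma(g)\equiv\sum_{j=1}^N\frac{\rho}{g_j(s)}\simeq\Big(\frac Gg\Big)^p=\frac{y^{-p}}{\Lambda}. \tag{13}$$
For a Hookean chain this follows from $g_j=Ng/j$. For a finitely extensible chain only the EPs with $j>N\lambda(g)$ contribute. Their number is asymptotic to $M=N[1-\lambda(g)]\asymp g/\Lambda\to\infty$. Equations (1) and (2) give $(g/g_j)^\alpha\simeq[j-N\lambda(g)]/M$ uniformly. Hence $\sigma\simeq(\rho M/g)\int_0^1x^{1/\alpha}dx$, which is eq. (13).

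Every $g_j$ is at least $g$, so eq. (9) yields
$$-\ln\langle e^{-qS(g)}\rangle\simeq\sigma(g)\ln\frac{1+q}{1+qe^{-b}} . \tag{14}$$

The sum $S$ brackets the true dynamics. Let $n=0$ for a Hookean chain and $n=\lfloor N\lambda(g)\rfloor$ for a finitely extensible one. Iterating (8a) at the fixed time $N\delta\lambda(\kappa g)$, with $0<\kappa<1$, gives the first inequality below. Summing (8b) over $j>n$ gives the second:
$$P\Big(S(\kappa g)\le N\delta[\lambda(g)-\lambda(\kappa g)]\Big)\le P(\phi_N\le g)\le P\big(S(g)\le s-s_n\big). \tag{15}$$
Here $S(g)$ and $s_n$ are independent, because they involve different EPs.

We also need the available time $s-s_n$ to be at most of the order of the loading time:
$$\lim_{K\to\infty}\limsup_{N\to\infty}P\big(s-s_n>Kh(g)\big)=0. \tag{16}$$
For a Hookean chain $s-s_0=h(g)$, so there is nothing to prove. For a finitely extensible chain, use (10a) to bound $P(\phi_n\le\eta g)$, with
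$$g'=2\eta g,\qquad q=\frac{\rho\Lambda}{2\delta g'}\simeq\frac{\Lambda^{1-1/p}}{4\eta yD}.$$
The logarithm in eq. (9) is then asymptotic to $L$ in case (iii), and it exceeds 1 for small $\eta$ in case (ii). Thus $\psi(q,g')\ge\rho\Lambda/2g'\ge q\Delta$, which implies the hypothesis of (10a). The exponent is asymptotic to
$$\frac{\rho\Lambda}{4\eta g}\,NB(1-2^{-\alpha})(\eta g)^{-\alpha}=C'(\eta y)^{-p},$$
with $C'$ independent of $\eta$. So $P(\phi_n\le\eta g)$ is arbitrarily small for small $\eta$. On the complementary event, $s-s_n\le\delta+h(\eta g)\le Kh(g)$ for a constant $K$ depending on $\eta$. This proves eq. (16).

In case (ii), eq. (14) shows that $S(g)$ converges to a gamma variable of shape $y^{-p}$, and $h(g)$ has a positive finite limit. The left side of (15) therefore stays positive. So does
$$P(\phi_N>g)\ge P\big(S(g)>Kh(g)\big)\,P\big(s-s_n\le Kh(g)\big)$$
for large fixed $K$. For every $y>0$, then, $\phi_N$ falls on each side of $yG$ with probability bounded away from zero. This rules out a typical value.

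In case (iii), take $q=z/h(g)$ with $z>0$ fixed. By eq. (11), $\ln(1+q)=L+O(\ln L)$. Since $L\le b$, also $\ln(1+qe^{-b})=O(\ln L)$. Equation (14) then gives $\langle e^{-zS/h}\rangle\to\exp(-y^{-p})$ for every $z$. Now
$$\langle e^{-zS/h}\rangle-e^{-zK}\le P(S\le Kh)\le e^{zK}\langle e^{-zS/h}\rangle .$$
Letting $z\to\infty$ on the left and $z\to0$ on the right, we obtain
$$P\big(S(g)\le Kh(g)\big)\to\exp(-y^{-p})\qquad\text{for every }K>0. \tag{17}$$
By (16) and (17), the right side of (15) is asymptotically at most $\exp(-y^{-p})$. The left side tends to $\exp[-(\kappa y)^{-p}]$. Letting $\kappa\to1$ proves (iii).

Equation (17) says that the total wait is either negligible or far longer than the loading time. Such domination by rare terms is familiar from sums with slowly varying tails and from the random energy model [11]. For a Hookean chain with $\rho=2/\pi$, eq. (7) says that the physical force is asymptotically distributed as
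$$f=\frac{Nf_0}{\pi X}\Big(1-\frac T{T_0}\Big), \tag{18}$$
where $X$ is a unit exponential variable. Its scale is $N$ times that of a single EP. In general the scale grows as $N^{1/p}$ and vanishes as $(1-T/T_0)^{1/p}$. Since $p\le2$, the limiting distribution always has infinite variance.

The transition temperature is not a purely molecular quantity. By eq. (5), $E_b/k_BT_0$ equals $\ln(\ell\nu/v)$ plus $2\ln N$, $\frac12\ln N$ or $\frac23\ln N$ for the Hookean, freely jointed or worm-like chain, up to a bounded term. For illustration, take $\nu=10^{12}\,\mathrm{s^{-1}}$, $\ell=10$ nm, $v=1\,\mu$m/s and $N=50$. Then $k_BT_0\approx0.04E_b$, ten times below the estimate of ref. [3].

We now turn to friction. Following ref. [3], the friction coefficient $\xi$ is defined by the time average of the instantaneous force $g(s)$:
$$F\equiv\beta a\,\xi v=\frac1{s_N}\int_0^{s_N}g(s)\,ds . \tag{19}$$

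For a Hookean chain $g(s)\ge\phi_Ns/s_N$, so $\phi_N/2\le F\le\phi_{\max}$, where $\phi_{\max}=\max_j\phi_j$ is the peak force. Put $W_n(g)=\sum_{j\le n}w_j(g)$. For $g'<g$,
$$\Big\langle\Big[1-\frac{W_N(g')}{h(g-g')}\Big]_+\Big\rangle\le P(\phi_{\max}\le g)\le P\big(W_N(g)\le h(g)\big). \tag{20}$$
The upper bound follows by summing (8b) with $s=j\delta g/3$. For the lower bound, (8a) gives $\phi_n\le g'+3W_n(g')/n\delta$. Conditionally on $W_N$, the ratio $W_n/n$ is a martingale as $n$ decreases from $N$, and the maximal inequality applies. This is the martingale form of the ballot theorem [12].

By eq. (9), $W_N(g)$ obeys eq. (14) with $\sigma$ replaced by $2G/g$. Below $T_0$, the argument for eq. (17), followed by $g'\to g$ in (20), gives
$$P(\phi_{\max}\le yGL)\to e^{-2/y}. \tag{21}$$
Hence $P(F\le yGL)$ lies asymptotically between $e^{-2/y}$ and $e^{-1/(2y)}$, and $F$ has no typical value. The same conclusion holds in case (ii). There, (20) with $g'=G$ keeps $P(F\le2G)$ away from zero, while $F\ge\phi_N/2$ keeps $P(F>yG)$ away from zero for every $y$.

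Above $T_0$ we have $\langle W_N(\bar g)\rangle\simeq h(\bar g)$, so (20) gives $P(\phi_{\max}>(1+K)\bar g)\le[1+o(1)]/K$. Integrating eq. (19) over each tooth of the force signal and summing by parts gives exactly
$$F=\frac1{2\phi_N}\Big[\phi_N^2+\frac1N\sum_{j<N}\frac{j}{j+1}\,\phi_j^2\Big].$$
By eq. (12), the fraction of the $\phi_j$ that are not close to $\bar g$ tends to zero in probability, and the bound on $\phi_{\max}$ makes those terms negligible. Thus $F/\bar g\to1$. The friction of a Hookean chain therefore has a typical value if and only if $L\to-\infty$.

A finitely extensible chain behaves differently. Its friction has a typical value on both sides of the transition:
$$\frac F{\bar g}\to1\quad(L\to-\infty),\qquad \frac{F}{GL^{1/p}}\to\frac p{p+1}\,\Gamma\Big(1-\frac1p\Big)\quad(L\to+\infty), \tag{22}$$
in probability, where $\Gamma$ is Euler's function.

To derive this, note that $s_N/N\delta=\lambda(\phi_N)\to1$. Fix a time $s=xN\delta$ with $0<x<1$. By eq. (1), $g(s)\le g$ is equivalent to $s_k\le s$, where $k=\lceil s/\delta\lambda(g)\rceil-1\simeq xN$. At the forces of interest $N[1-\lambda(g)]\to\infty$, so $g_k(s)\simeq g$. Results (i) and (iii) therefore apply to $g(s)$ with $N$ replaced by $xN$. This multiplies $G^p$ by $x$ and shifts $L$ by a bounded amount.

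Above $T_0$ it follows that $g(s)/\bar g\to1$, so the time average of $\min(g/\bar g,4)$ tends to 1. Below $T_0$, with $\hat g=GL^{1/p}$, the ratio $g(s)/\hat g$ converges in distribution to $(x/X)^{1/p}$.

Below $T_0$ the forces at two distinct values of $x$ are also asymptotically independent. To see this, apply (15) to $k$ EPs. The event on its left is contained in $\{\phi_k\le g\}$ and has almost the same probability when $\kappa$ is near 1. It depends only on a block of $o(N)$ EPs ending at $k$, and the blocks for distinct $x$ are disjoint. The variance of the time average of $\min(g/\hat g,K)$ therefore tends to zero. Its mean tends to $\int_0^1\langle\min[(x/X)^{1/p},K]\rangle dx$, which approaches the constant in eq. (22) as $K\to\infty$.

It remains to show that the truncated peaks are negligible. EP $j$ can hold a force above $g$ only between the times $j\delta\lambda(g)$ and $j\delta$. By (8a), it does so for a time of at most $\min[w_j(g),h(g)]$. We have
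$$\langle\min(w,h)\rangle\le2h\,\psi(1/h,g)\le Ch\ln(1+1/h)/g .$$
For large $g_1$ and $g\ge g_1$, we also have $h(g)\le H(g_1/g)^\alpha$ with $H=2h(g_1)$. Integrating over $g>g_1$ bounds the mean contribution of one EP to $\int[g(s)-g_1]_+ds$ by
$$I=C\int_0^H\ln(1+1/u)\,du=C\big[H\ln(1+1/H)+\ln(1+H)\big]. \tag{23}$$

Below $T_0$, take $g_1=K\hat g$. Then $I\le CHL$, with $H\asymp N\delta(K\hat g)^{-\alpha}$ and $\hat g^p\asymp NL$. The mean contribution of the peaks to $F/\hat g$ is thus of order $I/\delta\hat g=O(K^{-\alpha})$, which vanishes as $K\to\infty$.

Above $T_0$, take $g_1=4\bar g$. Because $X_j$ is memoryless, the bound $I$ for EP $j$ may be multiplied by any bound on $P(\phi_j\ge4\bar g\mid c_j)$ that is uniform in $c_j$. Since $r\ge1$, we have $s_j\le s_{j-1}+X_j$. By eq. (12), this probability is at most
$$P(\phi_{j-1}>2\bar g)+P\big(X_j\ge j\delta[\lambda(4\bar g)-\lambda(2\bar g)]\big)\le Ce^{-C'h(\bar g)(j-1)/N}.$$
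As $h(\bar g)\le N$, the sum over $j$ is $O(N/h(\bar g))$. The peaks thus contribute $O[N\ln h(\bar g)/h(\bar g)]=o(N)$ to the integral in eq. (19), compared with $N\delta\bar g\simeq\rho N$. This completes the derivation of eq. (22).

In physical units, for a freely jointed chain with $\rho=2/\pi$, eq. (22) reads
$$\xi\simeq\frac{2k_BT}{\pi a\ell\nu}\,e^{E_b/k_BT}\quad(T>T_0),\qquad \xi v\simeq\frac23\Big[Nf_0\,\frac{k_BT}{a}\Big(1-\frac T{T_0}\Big)\Big]^{1/2}\quad(T<T_0). \tag{24}$$
Above $T_0$ the friction is Newtonian, although each EP responds exponentially to the force. Below $T_0$ the friction force depends on $v$ only through the logarithm in $T_0$, as in solid friction.

Finally, suppose that the chain breaks at a force $f_0/\epsilon$. The tension never exceeds $f_0/\min_jc_j$, and $P(\min_jc_j\le\epsilon)\le CN\epsilon$. So when $N\epsilon\to0$, all the limits above hold for a breakable chain, and also for the truncated angles $c_j>\epsilon$ of ref. [3]. For a Hookean chain with untruncated angles, eq. (21) goes further. Below $T_0$, the probability of intact pullout is
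$$P_{\rm intact}\simeq\exp\big[-\rho N\epsilon\,(1-T/T_0)\big] \tag{25}$$
whenever the exponent has a finite nonzero limit.

To conclude, the force on a long pulled chain has a typical value above the temperature (5), and follows the Fréchet law (7) below it. Whether the fluctuations survive time averaging depends on the elasticity. They do for a Hookean chain, but not for a freely jointed or worm-like one.

These results are asymptotic. As in ref. [3], they assume that released strands equilibrate at once and do not re-entangle. For bounded $L$, I have shown that there is no typical force, but have not found its limiting distribution or the friction of a finitely extensible chain. Below $T_0$, the distribution of the Hookean friction is bracketed but not identified.

The predictions can be tested in single-chain pullout. At low temperature, the tail of the force histogram should have an index set by the chain's elasticity alone. Its scale should give $T_0$, and $E_b/k_BT_0$ should decrease by $\ln10$ for each decade of increase in pulling speed.

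**References**

[1] M. Doi and S. F. Edwards, *The Theory of Polymer Dynamics* (Oxford, 1986).

[2] R. Blumenfeld, Macromolecules **33** (2000) 1082.

[3] R. Blumenfeld, arXiv:cond-mat/0108471 (2001).

[4] G. I. Bell, Science **200** (1978) 618; E. Evans and K. Ritchie, Biophys. J. **72** (1997) 1541.

[5] M. Raible *et al.*, Biophys. J. **90** (2006) 3851; C. Hyeon, M. Hinczewski and D. Thirumalai, arXiv:1402.6683.

[6] C. K. C. Lieou, A. E. Elbanna and J. M. Carlson, arXiv:1301.5968.

[7] M. Bulacu and E. van der Giessen, EPL **93** (2011) 63001; erratum, EPL **96** (2011) 49901.

[8] P. Le Doussal and K. J. Wiese, Phys. Rev. E **79** (2009) 051105, arXiv:0808.3217.

[9] J. F. Marko and E. D. Siggia, Macromolecules **28** (1995) 8759.

[10] D. V. Lindley, Proc. Cambridge Philos. Soc. **48** (1952) 277; J. F. C. Kingman, *ibid.* **60** (1964) 359.

[11] D. A. Darling, Trans. Amer. Math. Soc. **73** (1952) 95; B. Derrida, Phys. Rev. B **24** (1981) 2613.

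[12] L. Takács, *Combinatorial Methods in the Theory of Stochastic Processes* (Wiley, 1967).
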